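# Local acyclicity and Berthelot's conjecture for singular morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Berthelot's conjecture from smooth proper morphisms to proper flat local complete intersection morphisms that are universally locally acyclic in $\ell$-adic cohomology, for one prime $\ell\ne p$. The coefficients are arbitrary overconvergent isocrystals, without Frobenius structure. The main step shows that, over a perfect field, a flat local complete intersection morphism is universally locally acyclic if and only if it induces a prim morphism of arithmetic de Rham stacks. For families with isolated complete intersection singularities, the conjecture holds exactly when the Euler characteristic of the fibres is locally constant. We also give criteria that allow arbitrary singularities.

## 1. Introduction

Fix two distinct primes $p$ and $\ell$.

### 1.1. Smoothness and local acyclicity

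In characteristic $p$, direct image along a smooth proper morphism preserves lisse $\ell$-adic sheaves. The proof uses smoothness only through local acyclicity. Call a morphism *$\ell$-acyclic* if it is universally locally acyclic relative to $\mathbb Q_\ell$. Every proper $\ell$-acyclic morphism preserves lisse sheaves, even if all its fibres are singular.

Berthelot [Ber, 4.3] conjectured the $p$-adic counterpart of the smooth case. Qin [Qin, Theorems 3.3.2 and 6.1.1] proved it for all overconvergent isocrystals, by showing that smooth morphisms induce prim morphisms of arithmetic de Rham stacks. Our aim is to replace smoothness by $\ell$-acyclicity in both statements.

There are two difficulties. The hypothesis concerns another cohomology theory, and the vanishing of cohomology is not known to be independent of the theory. Also, the coefficients have no Frobenius structure, so the nearby cycles of arithmetic $D$-modules [Abe] do not apply to them.

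### 1.2. Main results of the paper

Let $K$ be a complete discretely valued field of characteristic $0$ with residue field $k$ of characteristic $p$. A *variety* is a separated $k$-scheme of finite type. A morphism is *syntomic* if it is flat and a local complete intersection.

Let $f\colon X\to Y$ be proper and $E\in\mathrm{Isoc}^\dagger(X/K)$. We say that *Berthelot's conjecture holds for $(f,E)$* if, for each $i$, there is an overconvergent isocrystal on $Y$ whose realization on every proper smooth frame $(U,\overline U,P)$ over $Y$ is $R^if_{\mathrm{rig},*}E|_{(U,\overline U,P)}$. The map $U\to Y$ is arbitrary, so this includes base change. It *holds for $f$* if it holds for all $E$.

**Theorem 1.2.1** (Theorem 5.1.2). *Berthelot's conjecture holds for every proper, syntomic, $\ell$-acyclic morphism.*

For the underlying statement about stacks, the hypothesis is also necessary.

**Theorem 1.2.2** (Theorem 4.2.1). *Let $k$ be perfect and let $f$ be a syntomic morphism, not necessarily proper. Then $f^{\mathrm{arith}/K}$ is prim if and only if $f$ is $\ell$-acyclic.*

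For isolated singularities we determine exactly when the conjecture itself holds.

**Theorem 1.2.3** (Theorem 5.2.1). *Let $k$ be perfect. Let $f\colon X\to Y$ be proper and syntomic of pure relative dimension, with finitely many non-smooth points in each fibre. Then Berthelot's conjecture holds for $f$ if and only if $y\mapsto\chi(X_{\bar y},\mathbb Q_\ell)$ is locally constant.*

No simultaneous resolution of the singularities is assumed. For arbitrary singularities we prove the following.

**Theorem 1.2.4** (Theorem 3.2.1 and Section 5.1). *Let $f\colon X\to Y$ be any proper morphism.*

1. *Let $k$ be perfect. Then $f^{\mathrm{arith}/K}$ is prim if and only if, for every $Z\to Y$ and every smooth function $t\colon Z\to\mathbb A^1$, the unipotent vanishing cycles of $t$ on $X\times_YZ$ with constant coefficients have zero rigid realization. In that case Berthelot's conjecture holds for $f$.*
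2. *Berthelot's conjecture holds for $f$ if $f$ has an $\ell$-acyclic stratification (Definition 5.1.1).*
3. *There is a finite stratification of $Y$, independent of the coefficients, over each stratum of which Berthelot's conjecture holds.*

Here is the idea of the proof of Theorem 1.2.2. Primness and $\ell$-acyclicity both say that certain motives of vanishing cycles have zero realization, in the rigid and the $\ell$-adic theory respectively. For syntomic morphisms, Artin vanishing puts each realization in a single degree at a general point of its support. Its vanishing is therefore detected by Euler characteristics, which do not depend on the realization.

**Remark 1.2.5.** One would like Theorems 1.2.1 and 1.2.2 without the word "syntomic". We do not prove this. Over a perfect field it would follow from Theorem 3.2.1 and the conservativity conjecture for motives. Conversely, Proposition 5.3.1 shows that the unrestricted Theorem 1.2.2 contains an independence statement for the cohomology of singular projective varieties, which to our knowledge is open.

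### 1.3. Relation to other work

The closest work is [Qin], and we take the results of that preprint listed in Section 2.1 as input. It also reports an independent proof of the smooth case by D'Addezio. Earlier, Ertl and Vezzani [EV] proved the smooth case with constant coefficients through a realization of motives. See [La1] for the history of the conjecture.

A version of Theorem 1.2.4(3) is due to Shiho [Shi]. With Frobenius structures, nearby cycles and local acyclicity were studied by Abe [Abe] and, for smooth relative curves, by Lazda [La2].

Several of our tools are adapted from elsewhere.

- The categorical form of local acyclicity is due to Lu and Zheng [LZ]; see also [HS]. Section 3.2 is modelled on Saito's transversality criterion [Sai, §8], and Preis [Pre] proves related criteria for motives.
- Section 3.1 is a presentation of Ayoub's unipotent nearby cycles [Ayo, §3.6]. The use of nilpotent monodromy to bound degrees goes back to [Bei].
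- Artin vanishing is known for arithmetic $D$-modules with Frobenius structure [AC]. We prove the version we need on the stack, with the tensor power trick used by Bhatt and Mathew [BM, §7].

### 1.4. Organization of the paper

Section 2 recalls the inputs and constructs the realization of motives. Section 3 expresses primness through vanishing cycles. Section 4 proves Artin vanishing and Theorem 1.2.2. Section 5 contains the applications.

### Notations and conventions

Gradings are cohomological. We use the terminology of [HM]. For $f\colon X\to Y$, an object on $X$ is *$f$-suave* (resp. *$f$-prim*) if it is a left (resp. right) adjoint in the 2-category of kernels over $Y$. The map $f$ is suave or prim if the unit $1$ is.

We use the following facts from [HM, §§4.4–4.5]. Suave objects, and prim objects, form thick subcategories. Both notions are stable under base change and local on the target. If $f$ is prim, then $f_*$ satisfies base change and the projection formula.

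**In Sections 2–4 the field $k$ is perfect**, except that Section 2.1 holds for every $k$.

## 2. Recollections on arithmetic de Rham stacks and motives

### 2.1. The arithmetic de Rham stack

Put $D(X)=D(X^{\mathrm{arith}/K})$. On these categories we write $f^*,f_*,f_!,f^!$ for the functors attached to $f^{\mathrm{arith}/K}$. We use the following results of [Qin].

**(A1)** (Remark 3.1.7, Theorem 3.3.2.) The construction of the stack preserves fibre products, and $D$ is a six-functor formalism on varieties with these properties.

- Étale maps become cohomologically proper.
- Proper maps become cohomologically étale, so that $f^!=f^*$.
- A smooth map of relative dimension $n$ becomes prim, with $f_*=f_![-2n]$.
- Pullback along $\mathbb A^1_X\to X$ is fully faithful.
- A closed immersion $i$ and its open complement $j$ become complementary open and closed immersions. In particular there is a triangle $i_!i^*\to\mathrm{id}\to j_*j^*$.

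**(A2)** (Theorem 3.1.8, Remark 3.2.3.) An $h$-cover induces a cover of stacks, along which $D$ satisfies universal descent.

**(A3)** (Remark 2.1.11, Theorem 4.1.24.) The dualizable objects of $D(X)$ are the perfect complexes. They carry a $t$-structure with heart $\mathrm{Isoc}^\dagger(X/K)$, whose objects are vector bundles. For $f\colon X\to U$ and a proper smooth frame of $U$, the pullback of $f_*E$ to the overconvergent tube has underlying complex $Rf_{\mathrm{rig},*}E$.

**(A4)** (Propositions 3.2.7 and 3.2.11, 4.2.15, Remark 4.2.20.) Let $A=K\langle x_1,\dots,x_N\rangle^\dagger$. There is a suave cover $\pi\colon\operatorname{GSpec}A\to(\mathbb A^N)^{\mathrm{arith}/K}$, under which a locally closed subvariety pulls back to its overconvergent tube. For $Q\in D(\mathbb A^N)$, the complex $R\Gamma(\mathbb A^N,Q)$ is the de Rham complex of the solid $A$-module $\pi^*Q$.

### 2.2. Motives and their realizations

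Let $\mathrm{DA}(X)$ be the category of constructible étale motives with rational coefficients. We use the following facts.

**(M1)** These categories have six operations, purity, and a duality $\mathbb D$ that exchanges $*$ and $!$ [CD, §§14.4, 15.2, 16.2]. Direct images commute with exterior products over $k$ [JY, §2].

**(M2)** Let $X_0\subset X$ be closed. Then $\mathrm{DA}(X)$ is generated as a thick subcategory by objects $h_*1(n)$ of the following form. The map $h\colon X'\to X$ is proper, $X'$ is smooth and connected, and $h^{-1}(X_0)_{\mathrm{red}}$ is either $X'$ or a possibly empty strict normal crossings divisor [CD, §4.4].

**(M3)** Motives over a field are dualizable. By continuity, every motive is therefore dualizable on the strata of some finite stratification. Over a field $\operatorname{End}(1)=\mathbb Q$, so a motive $N$ over a field has a categorical dimension $\chi(N)\in\mathbb Q$.

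Working in a larger universe, define six-functor formalisms
$$\mathcal T_p(X)=\operatorname{Ind}\bigl(D(X)^{\mathrm{op}}\bigr),\qquad \mathcal T_\ell(X)=\operatorname{Ind}D^b_c(X,\mathbb Q_\ell).$$
Here $f^*$, $f_!$ and $\otimes$ are extended from the compact objects, and the other three operations are their right adjoints. Passing to the opposite category exchanges suave and prim. Hence in both formalisms proper maps are cohomologically proper and smooth maps are cohomologically smooth. From now on $v\in\{p,\ell\}$.

**Proposition 2.2.1.** *There are symmetric monoidal functors $\rho_v\colon\mathrm{DA}(X)\to\mathcal T_v(X)$ that take compact values and commute with the six operations.*

*Proof.* We check that $\mathcal T_p$ is a cocomplete coefficient system in the sense of [DG]; for $\mathcal T_\ell$ this is standard. For smooth $g$, the functor $g_*$ on $D$ gives a left adjoint $g_\sharp$ to $g^*$ on $\mathcal T_p$. It satisfies base change and the projection formula because $g$ is prim for $D$. Localization and homotopy invariance are in (A1). For $g\colon\mathbb A^1_X\to X$ with zero section $s$, the object $g_\sharp s_*1=1[2]$ is invertible. Restricting to separated schemes is harmless, by Zariski descent.

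By the main theorem of [DG], the stable motivic homotopy category is the initial cocomplete coefficient system. The resulting morphism to $\mathcal T_v$ factors through its rationalization. Since $-1$ is a sum of squares in $k$, that rationalization is the category of rational étale motives [CD, §16.2]. This defines $\rho_v$. The generators $g_\sharp1(n)$ go to compact objects, hence so do all constructible motives.

By [CD, Theorem 4.4.25], a morphism from rational motives to a $\mathbb Q$-linear separated motivic category commutes with the six operations on constructible objects. (See [Tub] for its use with coefficient systems.) Here *separated* means that pullback along a surjection is conservative. By localization it suffices to check this for finite étale and finite radicial surjections $g$. For these, $1\to g_*1$ splits in $\mathrm{DA}$. It then splits in $\mathcal T_v$, since morphisms of coefficient systems commute with proper direct images. The projection formula gives conservativity. ∎

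For $M\in\mathrm{DA}(X)$, let $\widetilde M\in D(X)$ be the object underlying $\rho_pM$. The functor $M\mapsto\widetilde M$ is contravariant. For $u\colon U\to X$ and $M\in\mathrm{DA}(U)$, compatibility with $u_*$ gives
$$R\mathrm{Hom}_{D(X)}(\widetilde{u_*M},Q)=R\mathrm{Hom}_{D(U)}(\widetilde M,u^*Q)\quad\text{for all }Q\in D(X).\tag{2.1}$$

For $f\colon X\to Y$ and $M\in\mathrm{DA}(X)$, the only possible suave dual of $\rho_vM$ is $\underline{\mathrm{Hom}}(\rho_vM,f^!1)$. It is compact by the proposition. So suaveness can be read in the subcategories of compact objects, and we obtain:

- $\rho_pM$ is $f$-suave if and only if $\widetilde M$ is $f^{\mathrm{arith}/K}$-prim;
- $\rho_\ell M$ is $f$-suave if and only if it is universally locally acyclic [HS, Theorem 4.4].

**Definition 2.2.2.** Let $x\in X$ be a closed point. The *stalk* $M_{x,\ell}$ is the geometric stalk of $\rho_\ell M$. The stalk $M_{x,p}$ is the dual of $x^*\widetilde M$. It is a perfect complex over the unramified extension of $K$ with residue field $k(x)$. We write $M_x$ when $v$ is fixed.

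Both stalk functors are covariant, exact and symmetric monoidal. Hence
$$\chi(M_{x,p})=\chi(x^*M)=\chi(M_{x,\ell}).\tag{2.2}$$
For proper $f$, (A1) and (A3) show that $(f_*1)_{y,p}$ is the rigid cohomology of $X_y$. By (M3) and (A3), the functions $x\mapsto\dim H^b(M_x)$ are constructible, and they are constant on a connected variety on which $M$ is dualizable. Moreover, $\rho_vM=0$ if and only if all its stalks vanish.

## 3. Vanishing cycles and prim morphisms

### 3.1. Unipotent vanishing cycles

Let $R=1\oplus1(-1)[-1]$ be the direct image of $1$ along $\mathbb G_m\to\operatorname{Spec}k$. With rational coefficients it is the free commutative algebra on $1(-1)[-1]$. A unit $z$ on a smooth variety defines a class $[z]\colon1(-1)[-1]\to1$, and $[zz']=[z]+[z']$. Let $J$ be the direct image of $1$ along $\mathbb G_m\to\mathbb A^1$. The algebra map $R\to J$ is invertible over the origin.

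**Construction 3.1.1.** Let $t\colon X\to\mathbb A^1$ be a function, $i\colon X_0\to X$ its zero locus, and $j$ the open complement. For $M\in\mathrm{DA}(X)$ put
$$C_t(M)=i^*\operatorname{cone}(M\otimes t^*J\to j_*j^*M),\qquad\Phi_t(M)=C_t(M)\otimes_R1.$$
The first object is an $R$-module, and the second is a priori an ind-object. We call $\Phi_t(M)$ the *unipotent vanishing cycles*. The triangle of $R$-modules $1(-1)[-1]\to R\to1$ gives a triangle
$$C_t(M)\longrightarrow\Phi_t(M)\xrightarrow{\ \nu\ }\Phi_t(M)(-1).\tag{3.1}$$

**Lemma 3.1.2.** *The motive $\Phi_t(M)$ is constructible and $\nu$ is nilpotent.*

*Proof.* Let $\mathcal F$ be the thick subcategory of $R$-modules generated by the objects $R\otimes N$ with $N$ constructible. For $V=R\otimes N$ we have $V\otimes_R1=N$ and $\nu=0$. Hence for every $V\in\mathcal F$ the motive $V\otimes_R1$ is constructible and $\nu$ is nilpotent on it. Since $i^*(M\otimes t^*J)=R\otimes i^*M$, it remains to show that $i^*j_*j^*M\in\mathcal F$.

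The categories $\mathcal F$ are stable under $!$-pushforward, so membership can be checked on the strata of a stratification. By (M2) and proper base change, we may assume that $M=1$, that $X$ is smooth, and that locally $t=uz_1^{a_1}\cdots z_m^{a_m}$. Here $u$ is a unit, the $z_b$ are part of a coordinate system, and $a_b>0$.

On the stratum $z_1=\dots=z_m=0$, purity identifies $j_*1$ with the free commutative algebra on $[z_1],\dots,[z_m]$. The generator of $R$ maps to $[t]=[u]+\sum a_b[z_b]$. Since $a_1\in\mathbb Q^\times$, this algebra is also free on $[t],[z_2],\dots,[z_m]$. It therefore has the form $R\otimes N$. ∎

A nilpotent endomorphism of a nonzero finite-dimensional vector space has nonzero kernel and cokernel. So (3.1) gives, in either realization,
$$H^b(\Phi_t(M)_x)\ne0\ \Longrightarrow\ H^b(C_t(M)_x)\neq0\ \text{ and }\ H^{b+1}(C_t(M)_x)\ne0.\tag{3.2}$$
In particular $C_t(M)_x=0$ if and only if $\Phi_t(M)_x=0$.

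### 3.2. A criterion for suaveness

Let $f\colon X\to Y$ be any morphism. A *test pair* $(Z,t)$ consists of a morphism $Z\to Y$ and a smooth function $t\colon Z\to\mathbb A^1$. We also regard $t$ as a function on $X_Z=X\times_YZ$, and write $M_Z$ for the pullback of $M$ to $X_Z$.

**Theorem 3.2.1.** *For $M\in\mathrm{DA}(X)$ the following are equivalent.*

1. *$\rho_vM$ is $f$-suave.*
2. *$\rho_vC_t(M_Z)=0$ for every test pair.*
3. *$\rho_v\Phi_t(M_Z)=0$ for every test pair.*

*Proof.* Conditions (2) and (3) are equivalent by (3.2). We work in $\mathcal T_v$ and put $P=\rho_vM$. For a test pair, let $j$ denote the inclusion of $\{t\ne0\}$ in $Z$ or in $X_Z$. Since $t$ is smooth, $t^*J=j_*1$ on $Z$. Thus (2) says that
$$P_Z\otimes f_Z^*j_*1\ \text{ lies in the essential image of }j_*.\tag{3.3}$$

Assume (1). Then $P_Z$ is suave, with some dual $P'$, and $P_Z\otimes f_Z^*(-)$ is right adjoint to $f_{Z,!}(P'\otimes-)$. The latter functor commutes with $j^*$, so the former commutes with $j_*$. This proves (3.3).

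Assume (2). By de Jong's theorem there is a proper surjection onto $Y$ from a smooth variety. Condition (1) descends along it, by (A2) if $v=p$ and by the valuative criterion of [HS, Theorem 4.4] if $v=\ell$. So we may assume that $Y$ is smooth.

For $g\colon Z\to Y$, let $p_1\colon X_Z\to Z$ and $p_2\colon X_Z\to X$ be the projections. For $N\in\mathcal T_v(Z)$ there is a natural map
$$\theta(g,N)\colon p_1^*\underline{\mathrm{Hom}}(N,g^!1)\otimes p_2^*P\longrightarrow\underline{\mathrm{Hom}}(p_1^*N,p_2^!P).$$
By [HM, Lemma 4.4.5], $P$ is suave if $\theta(f,P)$ is invertible.

The objects $N\in\mathcal T_v(X)$ for which $\theta(f,N)$ is invertible form a thick subcategory stable under twists. For proper $h\colon Z\to X$, proper base change and the projection formula identify $\theta(f,h_*1)$ with $(h\times\mathrm{id})_*\theta(fh,1)$. By (M2), it is therefore enough to prove that
$$\beta_g(P):=\theta(g,1)\colon p_1^*g^!1\otimes p_2^*P\longrightarrow p_2^!P$$
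is invertible for every $g\colon Z\to Y$ with $Z$ smooth.

This question is local on $Z$. It is also compatible with composition. Indeed, for morphisms $Z'\xrightarrow hZ\xrightarrow gY$ of smooth varieties, $g^!1$ is invertible, and $\beta_{gh}(P)$ is the twist of $\beta_h(P_Z)$ by $g^!1$ followed by $(h\times\mathrm{id})^!\beta_g(P)$.

Factor $g$ through its graph $Z\to Z\times Y$. Locally, $g$ is then a composite of a smooth map and of immersions $i\colon\{t=0\}\to Z''$, with $(Z'',t)$ a test pair. For a smooth map, $\beta$ is invertible by cohomological smoothness. For $i$, tensor the triangle $i_*i^!1\to1\to j_*1$ with $P_{Z''}$ and apply $i^!$. This identifies the cone of $\beta_i(P_{Z''})$ with $i^!(P_{Z''}\otimes f_{Z''}^*j_*1)$, which vanishes by (3.3). ∎

## 4. Perversity and independence of the realization

For a motive $M$, write $M\in\mathcal P_v^{\le a}$ if
$$\dim\{x: H^b(M_{x,v})\ne0\}\le a-b\quad\text{for all }b,$$
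where $\dim\emptyset=-\infty$. Write $M\in\mathcal P_v^{\ge a}$ if $\mathbb DM\in\mathcal P_v^{\le-a}$. Call $M$ *$v$-perverse* if it lies in $\mathcal P_v^{\le0}\cap\mathcal P_v^{\ge0}$. These conditions are Zariski local, and stable under twists, extensions and direct summands. We do not need them to define a $t$-structure.

### 4.1. Artin vanishing

**Theorem 4.1.1.** *If $u\colon U\to X$ is an affine morphism, then $u_*\mathcal P_v^{\le0}\subset\mathcal P_v^{\le0}$.*

For $v=\ell$ this is Artin's theorem [BBD, 4.1.1]. For $v=p$ we first need some estimates on the chart of (A4). For $Q\in D(\mathbb A^N)$, write $Q\in D^{\le a}$ if the complex of solid $A$-modules $\pi^*Q$ lies in degrees $\le a$.

**Lemma 4.1.2.**

1. *We have $D^{\le a}\otimes D^{\le b}\subset D^{\le a+b}$. Pullback along a morphism of affine spaces preserves $D^{\le a}$. If $Q\in D^{\le a}$, then $R\Gamma(\mathbb A^N,Q)$ lies in degrees $\le a+N$.*
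2. *Let $\iota\colon W\to\mathbb A^N$ be the subvariety $\{F_1=\dots=F_r=0,\ h\ne0\}$. Let $L\in D(W)$ be perfect, with fibres at closed points in degrees $\le a$. Then $\iota_!L\in D^{\le a+r}$.*
3. *If $\sigma$ is a closed immersion into $\mathbb A^N$ and $Q\in D^{\le a}$, then $\sigma_*\sigma^*Q\in D^{\le a+1}$.*
4. *If $j$ is the inclusion of $\{h\ne0\}$ and $Q\in D^{\le a}$, then $\underline{\mathrm{Hom}}(j_!1,Q)\in D^{\le a+2}$.*

*Proof.* Lift all polynomials to the ring of integers of $K$. Since $\pi$ is suave, $\pi^*$ commutes with direct images and internal Hom.

(1) A polynomial map lifts to the charts, the solid tensor product is right exact, and the de Rham complex has length $N$.

(2) For $\eta<1$ in $p^{\mathbb Q}$, let $B_\eta$ be the overconvergent affinoid $\{|h|=1,\ |F_b|\le\eta\text{ for all }b\}$. The tube of $W$ is the increasing union of its open subspaces $\{|F_b|<\eta\text{ for all }b\}\subset B_\eta$. Hence
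$$\pi^*\iota_!L=\varinjlim_{\eta\to1}\ L(B_\eta)\otimes_AI_{1,\eta}\otimes_A\dots\otimes_AI_{r,\eta},$$
where $I_{b,\eta}=\operatorname{fib}\bigl(A\to\mathcal O(\{|F_b|\ge\eta\})\bigr)$ is the extension by zero of $1$ from $\{|F_b|<\eta\}$. Each $I_{b,\eta}$ lies in degrees $\le1$. By (A3), $L$ is a finite extension of vector bundles placed in degrees $\le a$, so $L(B_\eta)$ lies in degrees $\le a$.

(3) The tube of a closed subvariety is exhausted by a sequence of affinoids $B_\eta$ as above, with $h=1$. Thus
$$\pi^*\sigma_*\sigma^*Q=R\varprojlim_\eta\mathcal O(B_\eta)\otimes_A\pi^*Q.$$
Countable products of solid modules are exact, so a sequential limit has amplitude $[0,1]$.

(4) The module $\pi^*j_!1$ is the cone of $1-hw$ acting on $A\otimes_{\mathbb Q_p}\mathbb Q_p\langle w\rangle^\dagger$. The space $\mathbb Q_p\langle w\rangle^\dagger$ is a sequential colimit of copies of $(\prod_{\mathbb N}\mathbb Z_p)[1/p]$, which is internally projective among light solid $\mathbb Q_p$-modules. The colimit and the cone each raise the bound by at most one. ∎

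*Proof of Theorem 4.1.1 for $v=p$.* Let $M\in\mathcal P_p^{\le0}$.

**Step 1.** Suppose that $e\colon U\to\mathbb A^N$ is a closed immersion and that $Q\in D(\mathbb A^N)$ lies in $D^{\le a}$. We claim that $R\mathrm{Hom}(\widetilde M,e^*Q)$ lies in degrees $\le a+2$.

Filter $U$ by closed subsets so that each stratum $W$ is smooth and connected, $M|_W$ is dualizable, and $W=\{F_1=\dots=F_r=0,\ h\ne0\}$ with $r=N-n$ and $n=\dim W$. This is possible because every reduced subvariety of $\mathbb A^N$ is generically a smooth complete intersection. Let $\iota\colon W\to\mathbb A^N$ be the inclusion and put $L=\widetilde M|_W$. By excision and $e^*=e^!$, it suffices to bound $R\mathrm{Hom}(\iota_!L,Q)$.

Let $j$ be the inclusion of $\{h\ne0\}$ and put $Q'=\underline{\mathrm{Hom}}(j_!1,Q)\in D^{\le a+2}$. Then $j^!Q=j^*Q'$. Since $W$ is closed in $\{h\ne0\}$, we get $\iota^!Q=\iota^*Q'$. Now apply (A1) to the smooth varieties $W$ and $\mathbb A^N$, together with the projection formula:
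$$R\mathrm{Hom}(\iota_!L,Q)=R\Gamma(W,L^\vee\otimes\iota^*Q')=R\Gamma(\mathbb A^N,\iota_!L^\vee\otimes Q')[2r].$$
The fibres of $L^\vee$ are the stalks of $M$, so they lie in degrees $\le-n$. By Lemma 4.1.2, the right side lies in degrees at most
$$N+(r-n)+(a+2)-2r=a+2.$$

**Step 2.** We show that $u_*M\in\mathcal P_p^{\le3}$. Let $\sigma\colon S\to X$ be a smooth connected subvariety of dimension $s$ on which $u_*M$ is dualizable, and let $x\in S$ be a closed point. We must show that $(u_*M)_x$ lies in degrees $\le3-s$.

Shrink $X$ so that it is affine, $S$ is closed, and $x$ is cut out in $S$ by $s$ functions. After composing $u$ with a closed immersion, we may assume that $X$ is an affine space. Let $\tau\colon T\to X$ be the zero locus of lifts of these $s$ functions. Put
$$Q=\sigma_*\sigma^*\tau_!1=\sigma_*x_!1\in D(X).$$
By Lemma 4.1.2(2) and (3), $Q\in D^{\le s+1}$. The object $L=\sigma^*\widetilde{u_*M}$ is perfect, so (A1) for the smooth variety $S$ gives
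$$R\mathrm{Hom}(\widetilde{u_*M},Q)=R\Gamma(S,x_!x^*L^\vee)=(u_*M)_x[-2s].$$

By (2.1), the left side equals $R\mathrm{Hom}(\widetilde M,u^*Q)$. The variety $U$ is affine. Embed it in some $\mathbb A^N$ and extend $u$ to a morphism $\mathbb A^N\to X$. By Lemma 4.1.2(1) and Step 1, the complex $(u_*M)_x[-2s]$ lies in degrees $\le s+3$, as required.

**Step 3.** For $m\ge1$, the morphism $u^m\colon U^m\to X^m$ is affine and $M^{\boxtimes m}\in\mathcal P_p^{\le0}$. By (M1) and Step 2,
$$(u_*M)^{\boxtimes m}=u^m_*M^{\boxtimes m}\in\mathcal P_p^{\le3}.$$
Suppose that $H^b((u_*M)_x)\ne0$ along a subvariety $S$ of dimension $s$. Then the stalks of $(u_*M)^{\boxtimes m}$ have nonzero $H^{mb}$ along $S^m$. Hence $ms\le3-mb$ for all $m$, and so $s\le-b$. ∎

### 4.2. Independence of the realization

**Theorem 4.2.1.** *Let $f\colon X\to Y$ be a morphism and let $\iota\colon W\to X$ be an affine immersion such that $W\to Y$ is syntomic. Then $\iota_!1\in D(X)$ is $f^{\mathrm{arith}/K}$-prim if and only if $\iota_!\mathbb Q_\ell$ is universally locally acyclic over $Y$.*

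Theorem 1.2.2 is the case $W=X$. The proof uses two lemmas.

**Lemma 4.2.2.**

1. *If $\iota$ is an affine immersion, then $\iota_!$ preserves $\mathcal P_v^{\le0}$ and $\mathcal P_v^{\ge0}$.*
2. *If $i$ is the zero locus of a function, then $i^!\mathcal P_v^{\ge0}\subset\mathcal P_v^{\ge0}$ and $i^*\mathcal P_v^{\ge0}\subset\mathcal P_v^{\ge-1}$.*
3. *If $W$ is a local complete intersection of pure dimension $d$, then $1_W[d]$ is $v$-perverse.*

*Proof.* Restriction and extension by zero along any immersion preserve $\mathcal P_v^{\le0}$. Together with $\mathbb D\iota_!=\iota_*\mathbb D$, $\mathbb Di^!=i^*\mathbb D$ and Theorem 4.1.1, this gives (1) and the first part of (2). The complement $j$ of $i$ is an affine morphism. So the second part of (2) follows from (1) and the triangle $M\to i_*i^*M\to j_!j^*M[1]$.

In (3), the upper bound is clear. Locally $W$ is cut out by $r$ functions in a smooth variety of dimension $d+r$, on which $1[d+r]$ is $v$-perverse. Applying (2) $r$ times gives $1_W[d+r]\in\mathcal P_v^{\ge-r}$. ∎

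**Lemma 4.2.3.** *Let $M\in\mathrm{DA}(X)$ be $v$-perverse and let $t\colon X\to\mathbb A^1$ be a function. Then $\rho_v\Phi_t(M)=0$ if and only if $\chi(x^*\Phi_t(M))=0$ for every closed point $x\in X_0$.*

*Proof.* Write $C=C_t(M)$ and $\Phi=\Phi_t(M)$. The forward implication follows from (2.2).

For the converse, the definition of $C$ gives a triangle
$$i^*j_*j^*M\longrightarrow C\longrightarrow i^*M[1]\oplus i^*M(-1).$$
By Theorem 4.1.1, $C\in\mathcal P_v^{\le0}$. The fibres of $M\to M\otimes t^*J$ and $M\to j_*j^*M$ are $i_*i^*M(-1)[-2]$ and $i_*i^!M$. This gives a second triangle
$$i^!M[1]\longrightarrow C\longrightarrow i^*M(-1).$$
By Lemma 4.2.2(2), $C\in\mathcal P_v^{\ge-1}$.

Suppose that $\rho_v\Phi\ne0$. Then the constructible set $\{x:C_x\ne0\}$ is nonempty. After shrinking $X_0$, it consists of the closed points of a smooth connected closed subvariety $S$ on which $C$ is dualizable. Let $s=\dim S$ and $x\in S$.

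The object $\rho_vC$ is supported on $S$ and $\rho_v$ commutes with duality. Hence $(\mathbb DC)_x=C_x^\vee(s)[2s]$. The two bounds on $C$ now show that $C_x$ lies in degrees $-s-1$ and $-s$. By (3.2), $\Phi_x$ lies in the single degree $-s-1$. It is nonzero because $C_x$ is. Therefore $\chi(x^*\Phi)\ne0$ by (2.2). ∎

*Proof of Theorem 4.2.1.* Treating the connected components of $W$ separately, we may assume that $W\to Y$ has pure relative dimension $n$. Put $M=\iota_!1\in\mathrm{DA}(X)$.

Let $(Z,t)$ be a test pair with $Z$ connected. Then $W_Z$ is a local complete intersection of pure dimension $d=n+\dim Z$. By Lemma 4.2.2, $M_Z[d]$ is $v$-perverse for both values of $v$.

By Theorem 3.2.1 and Lemma 4.2.3, $\rho_vM$ is $f$-suave if and only if $\chi(x^*\Phi_t(M_Z))=0$ for all test pairs and all closed points $x$. This condition does not involve $v$. We conclude by the description of suaveness given after Proposition 2.2.1. ∎

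## 5. Applications to arithmetic

### 5.1. Berthelot's conjecture

In this subsection $k$ is arbitrary.

**Definition 5.1.1.** An *$\ell$-acyclic stratification* of $f\colon X\to Y$ is a finite filtration of $X$ by closed subsets whose successive differences underlie subschemes $\iota_\alpha\colon W_\alpha\to X$ such that:

- each $\iota_\alpha$ is an affine morphism;
- each $W_\alpha\to Y$ is syntomic;
- each $\iota_{\alpha,!}\mathbb Q_\ell$ is universally locally acyclic over $Y$.

A syntomic $\ell$-acyclic morphism has such a stratification, with one stratum.

**Theorem 5.1.2.** *If $f$ has an $\ell$-acyclic stratification, then $f^{\mathrm{arith}/K}$ is prim. If $f$ is also proper, then Berthelot's conjecture holds for $f$.*

The passage from primness to the conjecture follows the proof of [Qin, Theorem 6.1.1].

**Lemma 5.1.3.** *If $f$ is proper and $f^{\mathrm{arith}/K}$ is prim, then Berthelot's conjecture holds for $f$.*

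*Proof.* View $E$ as a dualizable object of $D(X)$. Since $f^!=f^*$ and $f_*$ satisfies the projection formula, every $Q\in D(Y)$ satisfies
$$\underline{\mathrm{Hom}}(f_!E^\vee,Q)=f_*(E\otimes f^*Q)=f_*E\otimes Q.$$
Thus $f_!E^\vee$ is dualizable with dual $f_*E$. By (A3), $f_*E$ is perfect, and its cohomology objects $H^i(f_*E)$ are overconvergent isocrystals on $Y$.

Let $(U,\overline U,P)$ be a proper smooth frame over $Y$. By primness, $(f_*E)|_U=f_{U,*}(E|_{X_U})$. By (A3), the pullback of this object to the tube has underlying complex $Rf_{\mathrm{rig},*}E|_{(U,\overline U,P)}$. The $H^i(f_*E)$ are vector bundles, so locally on the tube that pullback is the direct sum of their shifted realizations. Hence the realization of $H^i(f_*E)$ is $R^if_{\mathrm{rig},*}E|_{(U,\overline U,P)}$. ∎

Together with Theorem 3.2.1 for $M=1$ and $v=p$, the lemma proves Theorem 1.2.4(1).

*Proof of Theorem 5.1.2.* By Lemma 5.1.3 it suffices to prove primness. If $k$ is perfect, each $\iota_{\alpha,!}1$ is prim by Theorem 4.2.1. By excision, $1\in D(X)$ is an iterated extension of these objects, so it is prim.

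In general, descend $f$ and its strata to $f_1\colon X_1\to Y_1$ over a finitely generated subring $B\subset k$, keeping the strata syntomic and their immersions affine. For the sheaf $P=\iota_{\alpha,!}\mathbb Q_\ell$ on $X_1$, universal local acyclicity means that the map $\theta(f_1,P)$ of Section 3.2 is invertible.

The cone of this map is a constructible complex on $X_1\times_{Y_1}X_1$. Its formation commutes with passage to the generic fibre over $B$ and with extension of the ground field. So it vanishes on the generic fibre, and hence everywhere after localizing $B$.

Now $f_1$ is a morphism of $\mathbb F_p$-varieties with an $\ell$-acyclic stratification, so $f_1^{\mathrm{arith}/\mathbb Q_p}$ is prim. The morphism $f^{\mathrm{arith}/K}$ is its base change along $Y^{\mathrm{arith}/K}\to Y_1^{\mathrm{arith}/\mathbb Q_p}$, and is therefore prim. ∎

**Corollary 5.1.4.** *For every proper $f\colon X\to Y$, there is a finite stratification of $Y$ over each stratum of which Berthelot's conjecture holds.*

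*Proof.* By noetherian induction we may assume that $Y$ is integral and replace it by a dense open subset. Stratify the generic fibre by regular affine subschemes, which are local complete intersections. After shrinking $Y$, they spread out to affine strata $W_\alpha$ that are syntomic over $Y$. After shrinking again, the sheaves $\iota_{\alpha,!}\mathbb Q_\ell$ are universally locally acyclic, by Deligne's generic local acyclicity theorem [Del, 2.13]. Apply Theorem 5.1.2. ∎

### 5.2. Isolated singularities

**Theorem 5.2.1.** *Let $k$ be perfect. Let $f\colon X\to Y$ be proper and syntomic of pure relative dimension $n$, with finitely many non-smooth points in each fibre. The following are equivalent.*

1. *The function $y\mapsto\chi(X_{\bar y},\mathbb Q_\ell)$ is locally constant.*
2. *The morphism $f$ is $\ell$-acyclic.*
3. *Berthelot's conjecture holds for $f$.*
4. *Berthelot's conjecture holds for $f$ and the constant isocrystal.*

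*Proof.* The implication (1) ⇒ (2) is classical, and we recall the argument. After base change to a strictly henselian trait, $\mathbb Q_\ell[n+1]$ is perverse on the total space [Il2, §2]. By Gabber's theorem [Il1, 4.6], the full vanishing cycles $R\Phi(\mathbb Q_\ell)[n]$ are perverse. They have finite support, so $R\Phi(\mathbb Q_\ell)$ lies in degree $n$. Its Euler characteristic is zero by (1), so it vanishes. Hence all specialization maps of $Rf_*\mathbb Q_\ell$ are invertible, and this complex is lisse.

Now base change to any rank one valuation ring with algebraically closed fraction field. The vanishing cycles have finite support. Their total cohomology is zero because $Rf_*\mathbb Q_\ell$ is lisse. So they vanish, and (2) follows from [HS, Theorem 4.4].

The implication (2) ⇒ (3) is Theorem 5.1.2, and (3) ⇒ (4) is trivial.

Assume (4). On the frames given by closed points, it shows that $\dim H^i_{\mathrm{rig}}(X_y)$ is a locally constant function of the closed point $y$. By (2.2) for the motive $f_*1$, so is $\chi(X_{\bar y},\mathbb Q_\ell)$. This function is constructible on $Y$, which gives (1). ∎

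**Remark 5.2.2.** For non-isolated singularities, it is not enough to assume that $Rf_*\mathbb Q_\ell$ is lisse. Let $k$ be algebraically closed with $p\ne2$, and let $B$ be an elliptic curve. Let $G=\mathbb Z/2$ act on $B$ by a nontrivial translation and on $\mathbb A^1$ by $-1$. The map $f\colon(B\times\mathbb A^1)/G\to\mathbb A^1/G$ is proper and syntomic, and the sheaves $R^if_*\mathbb Q_\ell$ are constant. Let $E$ be the rank one isocrystal of the étale double cover $B\times\mathbb A^1$. Then $H^0_{\mathrm{rig}}(X_y,E)$ has dimension $1$ for $y\ne0$ and dimension $0$ for $y=0$. So the conjecture fails for $(f,E)$.

### 5.3. The complete intersection hypothesis

The following construction shows what removing the hypothesis from Theorem 1.2.2 would entail.

**Proposition 5.3.1.** *Let $k$ be algebraically closed and let $g\colon B_1\to B_2$ be a finite morphism of connected projective varieties. There is a morphism $f\colon X\to\mathbb A^1$ with the following two properties.*

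- *$f$ is $\ell$-acyclic if and only if $g$ induces an isomorphism on $\ell$-adic cohomology.*
- *$f^{\mathrm{arith}/K}$ is prim if and only if $g$ induces an isomorphism on rigid cohomology.*

*Proof.* Embed $B_2$ in $\mathbb P^n$. For $a=1,2$, let $X_a'$ be the variety of pairs $(b,\phi)$, where $b\in B_a$ and $\phi\in\operatorname{End}(k^{n+1})$ has image in the line determined by $b$. The map $(b,\operatorname{tr}\phi)\colon X'_a\to B_a\times\mathbb A^1$ is smooth. Proper direct images preserve suave objects in $\mathcal T_v$, so (M2) shows that every variety is suave over $k$. Hence $X_a'\to\mathbb A^1$ is suave for both values of $v$.

The map $X_a'\to\operatorname{End}(k^{n+1})$ is proper, is finite away from $0$, and has fibre $B_a$ over $0$. So its Stein factorization $X_a$ is obtained by contracting $B_a$ to a point, and $X_1\to X_2$ is finite. Choose a closed embedding $X_1\to V=\mathbb A^N\times\mathbb A^1$ over $\mathbb A^1$. Let $X=V\sqcup_{X_1}X_2$ be the pinching, which is an affine variety [Fer]. Let $x\in X$ be the image of the contracted points.

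In $\mathrm{DA}(X)$, with direct images understood, put
$$M=\operatorname{fib}(1_V\oplus1_{X_2'}\to1_{X_1'}).$$
Both realizations of $M$ are suave over $\mathbb A^1$. The natural map $1_X\to M$ is invertible away from $x$. By proper base change its cone is $x_*N$, where $N$ is the fibre of the map induced by $g$ on cohomological motives. Hence $\rho_v1_X$ is suave if and only if $\rho_vx_*N$ is. For the function $t=f$ we have $C_t(x_*N)=x_*(N\otimes R)[1]$. By Theorem 3.2.1, $\rho_vx_*N$ is therefore suave if and only if $\rho_vN=0$. ∎
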